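# Asymptotic behaviour of tame nilpotent harmonic bundles by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(E,\theta,h)$ be a tame nilpotent harmonic bundle with trivial parabolic structure on the complement of a normal crossing divisor. We give a short proof of Mochizuki's description of its asymptotic behaviour: prolongation, the limiting mixed twistor theorem, constantness and compatibility of the weight filtrations, the norm estimate, and the limiting variation of Hodge structure. All dimensions and all values of the twistor parameter are covered. The main tools are the maximum principle and the factorization of a matrix loop close to the identity. We use neither $L^2$-estimates for $\bar\partial$ nor the $SL_2$-orbit theorem.

## 1 Introduction

### 1.1 Harmonic bundles

Let $X=\{|z_j|<\rho\}\subset\mathbf C^n$ be a polydisc with centre $O$, where $e^{-2\pi}<\rho\le1$. Write $\underline k=\{1,\dots,k\}$, $D_j=\{z_j=0\}$, $D=\bigcup_{j\le l}D_j$, and $D_I=\bigcap_{j\in I}D_j$ for $I\subset\underline l$. For $j\le l$ put $z_j=e^{2\pi i\tau_j}$ and $\tau_j=x_j+iy_j$, and put $y_{l+1}=1$.

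Let $X_Y$ be the closed polydisc of radius $e^{-2\pi Y}$. Estimates are stated on $X_1-D$. This covers any compact part of the unit polydisc, after a rescaling which only adds constants to the $y_j$.

Let $(E,\bar\partial_E,\theta,h)$ be a harmonic bundle of rank $r$ on $X-D$, with Chern connection $\nabla=\partial_E+\bar\partial_E$. The connections
$$\nabla^\lambda=\nabla+\lambda^{-1}\theta+\lambda\theta^\dagger\qquad(\lambda\in\mathbf C^*)$$
are flat. Write $\theta=\sum_{j\le l}f_j\,d\tau_j+\sum_{j>l}f_j\,dz_j$. We make the assumptions of [M1]:

- **Tameness.** Each $\det(t-f_j)$ extends holomorphically to $X$.
- **Nilpotentness.** For $j\le l$ it equals $t^r$ on $D_j$.
- **Trivial parabolic structure.** On curves transversal to $D$, all parabolic weights of $(E,\bar\partial_E,h)$ are integers.

The deformed holomorphic bundle $\mathcal E$ on $\mathbf C\times(X-D)$ has holomorphic structure $\bar\partial_E+\lambda\theta^\dagger+\bar\partial_\lambda$. Its $\lambda$-connection $\mathbb D$ acts on holomorphic sections by $\lambda\partial_E+\theta$. The sheaf ${}^\diamond\mathcal E$ on $\mathbf C\times X$ consists of the holomorphic sections which are locally $O(\prod_{j\le l}|z_j|^{-\epsilon})$ for every $\epsilon>0$. For fixed $\lambda$, the sheaf ${}^\diamond\mathcal E^\lambda$ is defined in the same way.

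### 1.2 Main results

We prove the main results of [M1] in the following form.

**Theorem 1.1.** *The sheaf ${}^\diamond\mathcal E$ is locally free, it restricts to ${}^\diamond\mathcal E^\lambda$ for each $\lambda$, and $\mathbb D$ has logarithmic poles.*

Let $R_j$ be the residue of $\mathbb D$ along $\mathbf C\times D_j$. Let $V$ be the space of multivalued flat sections of $\nabla^1$, and let $N_1,\dots,N_l$ be the logarithms of its monodromies, which are unipotent (§2.1).

We denote the weight filtration of a nilpotent map $N$ by $W(N)$. A *grading* of $N$ is a semisimple operator $H$ with integer eigenvalues such that $[H,N]=-2N$ and $W(N)_m=\bigoplus_{k\le m}\ker(H-k)$.

**Theorem 1.2.**

1. *At every point of $\mathbf C\times D_I$, the tuple $(R_j)_{j\in I}$ is conjugate to $(N_j)_{j\in I}$.*
2. *The filtration $W(I)=W(\sum_{j\in I}a_jN_j)$ is independent of $a\in\mathbf R_{>0}^I$.*
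3. *There are commuting operators $H_1,\dots,H_l$ on $V$ such that $H_k$ is a grading of $N_1+\dots+N_k$ and $[H_k,N_j]=-2N_j$ for $j\le k$.*
4. *The tuple $(N_1,\dots,N_l)$ is strongly sequentially compatible (Definition 6.1).*

By 1, the other assertions also hold for the residues. Moreover the residues define filtrations $W(I)$ by subbundles over $\mathbf C\times D_I$. The intersections $\bigcap_{j\le k}W(\underline j)_{m_j}$ have constant dimension, so they are subbundles over $\mathbf C\times D_{\underline k}$.

Call a holomorphic frame $(v_a)$ of ${}^\diamond\mathcal E$ *compatible* if there are integers $m_k(v_a)$ such that, along $D_{\underline k}$, the bundle $W(\underline k)_m$ is spanned by the $v_a$ with $m_k(v_a)\le m$. A frame is *adapted* if its Gram matrix and the inverse are bounded. For $\kappa\ge1$ put
$$Z(\kappa)=\{p\in X_1-D:\ \kappa y_k\ge y_{k+1}\text{ for }k<l\},\qquad e(y)=\prod_{k=1}^l(y_k/y_{k+1})^{H_k/2}.$$

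**Theorem 1.3 (Norm estimate).**

1. *Fix a norm on $V$. Over $Z(\kappa)$, for bounded $x_1,\dots,x_l$, we have $|v|_h\asymp|e(y)v|$ uniformly in $v\in V$.*
2. *Compatible frames exist near $\mathbf C\times\{O\}$. Let $(v_a)$ be any compatible frame on a neighbourhood of $K\times X_Y$, where $K\subset\mathbf C$ is compact and $Y\ge1$. Then the frame*
$$v_a'=v_a\prod_{k=1}^l(y_k/y_{k+1})^{-m_k(v_a)/2}$$
*is adapted on $K\times(Z(\kappa)\cap X_Y)$.*

The numbering of the $D_j$ is arbitrary, so both theorems hold in every order. If a vector $v$ is compatible with the filtrations, with degrees $m_k$, one component of $e(y)v$ dominates. Then 1 reads $|v|_h^2\asymp y_1^{m_1}y_2^{m_2-m_1}\cdots y_l^{m_l-m_{l-1}}$.

For the next statement put $\psi_\nu(z)=(z_1^\nu,\dots,z_n^\nu)$ and $N_J=\prod_{j\in J}N_j$. Let $\Pi$ be the subcomplex $\Pi^k=\bigoplus_{|J|=k}\operatorname{Im}N_J$ of the Koszul complex of the $N_j$, filtered by $W_m\Pi^k=\bigoplus N_J(W(\underline l)_m)$.

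**Theorem 1.4.** *Let $l=n$.*

1. *Let $(v_a)$ be a frame of ${}^\diamond\mathcal E^\lambda$ near $O$ which is compatible with $W(\underline n)$ at $O$, with degrees $k_a$. In the frames $\nu^{-k_a/2}\psi_\nu^*v_a$, a subsequence of the harmonic bundles $\psi_\nu^*E$ converges in $C^\infty_{\rm loc}$. The limit underlies a polarized complex variation of Hodge structure (CVHS).*
2. *We have $H^k(\Pi)=W_kH^k(\Pi)$ for every $k$.*

### 1.3 Mixed twistor structure

A filtered vector bundle on $\mathbf P^1$ is a *mixed twistor structure* if each $\mathrm{Gr}_k$ is a direct sum of copies of $\mathcal O(k)$. For $P\in X-D$, Simpson's construction [S2] gives a bundle $S=S(O,P)$ on $\mathbf P^1$, with maps $N_j^\triangle:S\to S(2)$ induced by the residues. It is recalled in §4.1.

**Theorem 1.5 (Limiting mixed twistor theorem).** *For every $P\in X-D$, the Jordan type of $\sum_jN_j^\triangle$ is constant on $\mathbf P^1$, and its weight filtration $W$ makes $S(O,P)$ a mixed twistor structure. Each $N_j^\triangle$ maps $W_k$ into $W_{k-2}(2)$.*

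At another point of $D$, one applies this to the coordinate slice transversal to its stratum.

### 1.4 Outline of the paper

Section 2 compares a harmonic bundle on a half plane with a model. Section 3 obtains a frame of ${}^\diamond\mathcal E$, for all $\lambda$ at once, by factorizing parallel transport as a function of $\lambda$. The same factorization trivializes $S(O,P)$. In Section 4 this reduces Theorem 1.5 to the model, and we deduce the gradings $H_k$. In Section 5 the norm estimate follows from $l$ applications of the comparison. Sections 6 and 7 derive the remaining assertions from the norm estimate.

### 1.5 Some remarks

The prolongation in [M1] uses $L^2$-estimates, a blow-up and induction on the dimension. Later treatments [M2], [M3, Ch. 21], [FFO] apply to more general bundles and also rest on $L^2$-methods. Compatibility is proved in [M1] through Chern classes and exterior powers, and in [M2] by a reduction to Hodge theory. In both it precedes the norm estimate. None of these arguments is needed here.

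Several ideas are borrowed:

- The bound for $\theta$ and the comparison with models are Simpson's [S1]. Section 2 is close to the treatment of one-variable Hodge norms by Sabbah and Schnell [SS].
- Iterated comparison, the limits of Sections 6 and 7, and the restriction to rational rays follow [M1]. The maximum principle in $\lambda$ also occurs in [M2]. The operator $e(y)$ is familiar from [CKS1].
- Loop factorization of harmonic maps is the method of [DPW]. Daniel [D] develops loop Hodge structures and reports a nilpotent orbit theorem on the punctured disc, proved in his thesis. Lemma 3.2 adapts an argument of Schmid [Sch, §8].
- Lemma 4.3 is the known twistor version of Deligne's splitting; see [B, Cor. 4.5].

Apart from textbook facts, two results are quoted without proof. One is Simpson's translation of the hypotheses into unipotence of the monodromy (§2.1). The other is the purity theorem for real variations of Hodge structure, which is used only for Theorem 1.4.2, as it is in [M1].

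## 2 Preliminary for harmonic bundles

We give $X-D$ the metric $\sum_{j\le l}y_j^{-2}|d\tau_j|^2+\sum_{j>l}|dz_j|^2$. The resulting distance on $X_1-D$ satisfies
$$d(p,q)\le C+\sum_{j\le l}\bigl|\log y_j(p)-\log y_j(q)\bigr|.\tag{1}$$
The letters $C,c$ denote positive constants, and $\asymp$ means that the ratio lies between two such constants. Constants may depend on $\lambda\in\mathbf C^*$, but only locally uniformly.

### 2.1 The Higgs field and the monodromies

**Lemma 2.1.** *The form $\theta$ is bounded on $K-D$ for every compact $K\subset X$.*

**Proof.** First consider a harmonic bundle on the closed unit disc, with $\theta=f\,ds$ and spectral radius $\varrho(f)\le A$. Since $f$ is holomorphic and $[\nabla_s,\nabla_{\bar s}]=-[f,f^*]$, we have
$$\partial_s\partial_{\bar s}\log|f|^2\ge\bigl|[f,f^*]\bigr|^2/|f|^2$$
where $f\ne0$. A normal nilpotent matrix is zero, so compactness of the unit sphere gives $c|f|^2\le|[f,f^*]|+\varrho(f)^2$.

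Let $M$ be the maximum of $(1-|s|^2)|f|$. If $M>0$, at a maximum point we have $|[f,f^*]|^2/|f|^2\le2(1-|s|^2)^{-2}$. Hence $cM^2\le\sqrt2M+A^2$. Thus $|f(0)|$ is bounded in terms of $A$ and $r$.

For $j\le l$, apply this to a disc of radius $\epsilon y_j$ in the variable $\tau_j$. This is possible because $\varrho(f_j)=O(|z_j|^{1/r})$, and it gives $|f_j|\le C/y_j$. For $j>l$, use a disc of radius $\epsilon$ in $z_j$. ∎

Simpson proved the following for a tame harmonic bundle on a punctured disc: if the residue of $\theta$ is nilpotent and the parabolic structure is trivial, then the monodromy of $\nabla^1$ is unipotent [S1, table on p. 720 and §7]. Hence our bundle satisfies:

**Condition 2.1.** The conclusion of Lemma 2.1 holds, and the monodromies of $\nabla^1$ are unipotent.

From now on we use only this condition. It passes to coordinate slices, to small polydiscs around other points, and to the conjugate harmonic bundle.

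Let $V^\lambda$ be the space of multivalued flat sections of $\nabla^\lambda$. Let $T_j(\lambda)$ act on it by the substitution $\tau_j\mapsto\tau_j+1$. We also regard $T_j(\lambda)$ as a flat section of $\operatorname{End}E$. Its value at a point is parallel transport around the $j$-th circle, and is holomorphic in $\lambda$.

**Lemma 2.2.** *Each $T_j(\lambda)$ is unipotent, and $N_j(\lambda)=\log T_j(\lambda)$ satisfies $|N_j(\lambda)|_h\le C/y_j$ on $X_1-D$.*

**Proof.** Along a path of length $L$, the parallel transport of $\nabla^\lambda$ differs from the unitary one of $\nabla$ by at most $e^{CL}-1$. The $j$-th circle has length $1/y_j$. Thus the characteristic polynomials of $T_j(\lambda)$ and $T_j(1)$ differ by $O(1/y_j)$. They do not depend on the point, so they are equal.

For $m=\lfloor y_j\rfloor$, the operator $T_j(\lambda)^m$ is bounded. So is $mN_j(\lambda)$, which is a fixed polynomial in it. ∎

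For $v\in V^\lambda$, the section $e^{-\sum x_jN_j(\lambda)}v$ is single valued. Let $\|v\|_p$ be its norm at $p$. By Lemma 2.2, it is parallel for a connection which differs from $\nabla$ by a bounded form. Therefore
$$\|v\|_q\le e^{Cd(p,q)}\|v\|_p.\tag{2}$$

### 2.2 Model bundles

Let $U$ be an orthogonal sum of symmetric powers of $\mathbf C^2$. Let $\mathsf H$ and $\mathsf F$ be the operators induced by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ in $\mathfrak{sl}_2$. On the trivial hermitian bundle $E_0$ with fibre $U$ over the upper half plane, put
$$\nabla=d-\frac{i\mathsf H}{2y}\,dx,\qquad\theta=\frac{\mathsf F}{2y}\,d\tau.$$
Then $\nabla^\lambda=d-\mathsf n\,dx/y-\mathsf k\,dy/(2y)$, where
$$\mathsf n(\lambda)=\tfrac12(i\mathsf H-\lambda^{-1}\mathsf F-\lambda\mathsf F^*),\qquad\mathsf k(\lambda)=i(\lambda\mathsf F^*-\lambda^{-1}\mathsf F).$$
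We have $[\mathsf k,\mathsf n]=-2\mathsf n$, so the sections $y^{\mathsf k/2}e^{x\mathsf n}u$, $u\in U$, are flat. Hence $E_0$ is a harmonic bundle. It descends to the punctured disc, and its monodromy at the point $iy$ is $e^{\mathsf n(\lambda)/y}$.

Regard $\mathsf n$ as a map $U\otimes\mathcal O\to U\otimes\mathcal O(2)$ on $\mathbf P^1$, with $\mathcal O(2)=\mathcal O([0]+[\infty])$. For $U=\mathbf C^2$, it vanishes nowhere, its kernel is the line bundle $\mathcal O(-1)$ spanned by $(\lambda,i)$, and $\mathsf k$ has eigenvalues $\pm1$. Taking symmetric powers, we obtain the following for every $U$:

- $\mathsf k(\lambda)$ is a grading of $\mathsf n(\lambda)$.
- $\mathsf n$ has constant Jordan type on $\mathbf P^1$, and its weight filtration is a mixed twistor structure.

By the primitive decomposition, a nilpotent map with a grading is determined up to isomorphism by its Jordan type. Hence it is isomorphic to $(\mathsf n(\lambda),\mathsf k(\lambda))$ for a suitable $U$.

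### 2.3 The method of comparison

**Lemma 2.3.** *Let $s$ be a $\nabla^\lambda$-flat section of a harmonic bundle on a curve, with $\theta=f\,d\tau$. Then $\log|s|$ is subharmonic, and*
$$\partial_\tau\partial_{\bar\tau}|s|^2=(1+|\lambda|^2)\bigl(|\lambda|^{-2}|fs|^2+|f^*s|^2\bigr).\tag{3}$$

**Proof.** We have $\nabla_\tau s=-\lambda^{-1}fs$, $\nabla_{\bar\tau}s=-\lambda f^*s$ and $\nabla_{\bar\tau}f=0$. Hence
$$\partial_\tau|s|^2=-(\lambda^{-1}+\bar\lambda)\langle fs,s\rangle,\qquad\partial_{\bar\tau}\langle fs,s\rangle=-\lambda|f^*s|^2-\bar\lambda^{-1}|fs|^2.$$
This gives (3). Since $|\langle fs,s\rangle|\le|s|\min(|fs|,|f^*s|)$, it also gives $\bigl|\partial_\tau|s|^2\bigr|^2\le|s|^2\,\partial_\tau\partial_{\bar\tau}|s|^2$. ∎

**Proposition 2.1.** *Let $E'$ be a harmonic bundle on a neighbourhood of the half plane $\{y\ge1\}$. Let $(V',|\cdot|)$ be its space of $\nabla^\lambda$-flat sections, with a norm. Let $N$ be a nilpotent map of $V'$ with a grading $H$, and put $\|v\|_\tau=|(e^{-xN}v)(\tau)|_h$. Assume that*
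$$A^{-1}y^{-M}|v|\le\|v\|_\tau\le Ay^M|v|\qquad(v\in V',\ y\ge1).$$
*Then there is a $\nabla^\lambda$-flat isomorphism $\iota:E_0\to E'$, from the model with the Jordan type of $N$, such that $\iota$ and $\iota^{-1}$ are bounded. Moreover*
$$\|v\|_\tau\asymp|y^{H/2}v|.$$
*The constants depend on $E'$ only through $A$. They are locally uniform in $\lambda$, and in $(N,H)$ within a conjugacy class.*

**Proof.** Choose an isomorphism $\iota_0:(U,\mathsf n,\mathsf k)\to(V',N,H)$. Locally it can be chosen continuously in the parameters. It matches the flat sections, and so defines a flat isomorphism $\iota$ by
$$\iota_\tau(y^{\mathsf k/2}u)=(e^{-xN}\iota_0u)(\tau).\tag{4}$$
Apply Lemma 2.3 to $\operatorname{Hom}(E_0,E')$ and $\operatorname{Hom}(E',E_0)$. The functions $\log|\iota^{\pm1}|$ are subharmonic, and by (4) they are at most $\log(CA)+M'\log y$. By the Phragmén–Lindelöf principle they are at most $\log(CA)$. Now (4) gives the estimate. ∎

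If $E'$ comes from a punctured disc and $e^N$ is its monodromy, (4) shows that $\iota$ is periodic.

**Corollary 2.1.** *Let $\lambda\ne0$ and $a\in\mathbf R_{>0}^I$. Let $p_t$ be the point with $\tau_j=it$ for $j\in I$, $\tau_j=i$ for the other $j\le l$, and $z_j=0$ for $j>l$. Then*
$$W\Bigl(\sum_{j\in I}a_jN_j(\lambda)\Bigr)_m=\{v\in V^\lambda:\ \|v\|_{p_t}=O(t^{m/2})\text{ as }t\to\infty\}.$$
*In particular this filtration is independent of $a$, and each $N_j(\lambda)$ with $j\in I$ lowers it by $2$.*

**Proof.** We may assume $a_j\ge1$. Restrict to the half plane $\tau_j=a_j\tau$ $(j\in I)$, with the other coordinates as for $p_t$. By (1) and (2), Proposition 2.1 applies with $N=\sum a_jN_j(\lambda)$. The point $\tau=it$ is at bounded distance from $p_t$, which gives the formula. The last assertion follows from Lemma 2.2. ∎

This proves Theorem 1.2.2.

## 3 Prolongation of the deformed holomorphic bundle

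### 3.1 Factorization

Let $\mathcal A$ be the Banach algebra of matrix series $G=\sum_{m\in\mathbf Z}G_m\lambda^m$ with $\|G\|=\sum|G_m|<\infty$, using operator norms. Decompose $G=G_++G_-$ and $\mathcal A=\mathcal A_+\oplus\mathcal A_-$ according to $m\ge0$ and $m<0$. We use the same notation for series of maps between fibres of $E$.

**Lemma 3.1.** *Every $G\in\mathcal A$ close to $1$ can be written as $G=\Psi B$, with $\Psi\in\mathcal A_+$ and $B\in1+\mathcal A_-$. The factors depend holomorphically on $G$ and tend to $1$ with $G$.*

**Proof.** The derivative of $(\Psi,B)\mapsto\Psi B$ at $(1,1)$ is the isomorphism $\mathcal A_+\oplus\mathcal A_-\to\mathcal A$. Apply the inverse function theorem. ∎

Consider the connection
$$\nabla+\omega=\nabla^\lambda+\sum_{j\le l}N_j(\lambda)\,d\tau_j.$$
Its parallel sections are the single valued sections $e^{-\sum\tau_jN_j(\lambda)}v$, $v\in V^\lambda$. They form the normalizing frames of [M1]. Let $\Phi_{q,p}(\lambda):E_p\to E_q$ be its parallel transport, which is independent of the path.

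By Lemmas 2.1 and 2.2, $\omega$ is bounded on $X_1-D$, locally uniformly in $\lambda$. Hence
$$|\Phi_{q,p}(\lambda)^{\pm1}|\le e^{Cd(p,q)}.\tag{5}$$
By Cauchy's inequalities on $1/2\le|\lambda|\le2$, the form $\omega$ is also bounded in the norm of $\mathcal A$.

Fix $p$. We say that $\Phi_{q,p}$ *factorizes* if $\Phi_{q,p}=\Psi_qB_q$, where $\Psi_q:E_p\to E_q$ and its inverse lie in $\mathcal A_+$, and $B_q\in1+\mathcal A_-$ satisfies $\|B_q-1\|<1$.

The factors are unique, because $\mathcal A_+\cap(1+\mathcal A_-)=\{1\}$. Lemma 3.1, applied to $\Psi_q^{-1}\Phi_{q',p}B_q^{-1}$ in a local trivialization, shows that factorization is an open condition and that the factors are smooth in $q$. The $(0,1)$-part of $(\nabla+\omega)\Phi=0$ reads
$$\Psi^{-1}(\bar\partial_E+\lambda\theta^\dagger)\Psi=-(\bar\partial B)B^{-1}.$$
The left side lies in $\mathcal A_+$ and the right side in $\mathcal A_-$. Therefore
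$$(\bar\partial_E+\lambda\theta^\dagger)\Psi=0,\qquad\bar\partial B=0.\tag{6}$$

### 3.2 Exponential decay

The form $\omega_-$ has type $(1,0)$.

**Lemma 3.2.** *For $j\le l$ we have $\|\omega_-(\partial/\partial\tau_j)\|\le Ce^{-cy_j}$ on $X_1-D$.*

**Proof.** If $d(p,q)$ is small, $\Phi_{q,p}$ is close in $\mathcal A$ to a parallel transport of $\nabla$, which is unitary and independent of $\lambda$. So there is $\delta>0$, independent of $p$, such that $\Phi_{q,p}$ factorizes whenever $d(p,q)\le\delta$.

We may assume that $t=y_j(p)$ is large. Then this ball contains the whole annulus in the variable $z_j$ given by $|y_j-t|\le\delta t/4$. On this annulus $B$ is holomorphic and $\|B\|\le2$. Its Laurent expansion $B=\sum\beta_m(z_j/z_j(p))^m$ therefore has $\|\beta_m\|\le2e^{-\pi\delta|m|t/2}$. Hence $\partial B/\partial\tau_j=O(e^{-ct})$ at $p$.

At $q=p$ we have $\Psi=B=1$, so $\nabla\Psi+dB+\omega=0$ there. Taking negative parts gives $\omega_-=-dB$ at $p$. ∎

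Let $P_Y$ be the point with $\tau_1=\dots=\tau_l=iY$ and $z_j=0$ for $j>l$.

**Proposition 3.1.** *For large $Y$, the map $\Phi_{q,P_Y}$ factorizes for every $q\in X_Y-D$. Moreover $\sup_q\|B_q-1\|\to0$ as $Y\to\infty$.*

**Proof.** Join $P_Y$ to $q$ by a path $\gamma$ in two parts. First keep all $y_j=Y$ and move the other real coordinates to those of $q$. This part has length $O(1/Y)$. Then follow
$$y_j(t)=\min(t,y_j(q)),\qquad t\ge Y.$$
Every coordinate which moves at time $t$ has $y_j=t$. Hence $\|\omega(\dot\gamma)\|\le C/t$ and $\|\omega_-(\dot\gamma)\|\le Ce^{-ct}$ on the second part.

Let $\Phi^+$ be the parallel transport of $\nabla+\omega_+$ along $\gamma$. It lies in $\mathcal A_+$, as does its inverse. Both are bounded on the first part, and have norm at most $Ct^C$ on the second. The quotient $G=(\Phi^+)^{-1}\Phi$ satisfies
$$\dot G=-(\Phi^+)^{-1}\omega_-(\dot\gamma)\,\Phi^+\,G.$$
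The integral of the norm of the coefficient is at most $C/Y+C\int_Y^\infty t^{2C}e^{-ct}dt$. Thus $G\to1$ as $Y\to\infty$, uniformly in $q$. Apply Lemma 3.1 to $G$, and absorb $\Phi^+$ into the positive factor. ∎

### 3.3 Proof of Theorem 1.1

Suppose that a holomorphic frame of $\mathcal E$ and its dual have norms locally bounded by polynomials in the $y_j$. Then it is a frame of ${}^\diamond\mathcal E$ and of each ${}^\diamond\mathcal E^\lambda$, because a holomorphic function which is $O(\prod|z_j|^{-\epsilon})$ with $\epsilon<1$ extends across $D$.

By (5) and (1), this applies to $\Phi$ over $\mathbf C^*$. In this frame the matrix of $\mathbb D$ is $-\lambda\sum N_j(\lambda)d\tau_j$, so
$$R_j=-\lambda N_j(\lambda)/(2\pi i).\tag{7}$$

To include $\lambda=0$, it suffices to work near $O$. Fix a large $Y$ and take $p=P_Y$. By (6) and Riemann's theorem, $B$ extends holomorphically across $D$, with $\|B-1\|\le1/2$.

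The map $\Psi$ is holomorphic and invertible for $|\lambda|<1$, and so is $\Phi B^{-1}$ for $|\lambda|>1$. They are continuous up to the unit circle and agree there. Hence they define a holomorphic frame $\Psi$ of $\mathcal E$ for all $\lambda\in\mathbf C$. On any circle $|\lambda|=\Lambda>1$, (5) gives $|\Psi^{\pm1}|\le C\prod y_j^C$. By the maximum principle in $\lambda$, this also holds for $|\lambda|\le\Lambda$. So $\Psi$ is a frame of ${}^\diamond\mathcal E$.

The matrix of $\mathbb D$ in this frame is holomorphic in $\lambda\in\mathbf C$. For $|\lambda|>1$ it equals
$$-\lambda\Bigl(dB\,B^{-1}+\sum_{j\le l}B\,N_j(\lambda)B^{-1}d\tau_j\Bigr).$$
Its coefficients with respect to $d\tau_j$ $(j\le l)$ and $dz_j$ $(j>l)$ are bounded near $O$ for $|\lambda|=\Lambda$, hence for $|\lambda|\le\Lambda$. Thus $\mathbb D$ is logarithmic. ∎

## 4 Limiting mixed twistor structure

### 4.1 The vector bundle of Simpson

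The conjugate $(E,\partial_E,\theta^\dagger,h)$ is a harmonic bundle on the conjugate polydisc. Its flat connection at the parameter $\mu=\lambda^{-1}$ is $\nabla^\lambda$. We mark the objects attached to it by $\dagger$.

Over $\mathbf C^*$, the normalizing frames identify $E_P$ with ${}^\diamond\mathcal E_{(\lambda,O)}$ and with ${}^\diamond\mathcal E^\dagger_{(\mu,O)}$. By definition, $S(O,P)$ is obtained by gluing ${}^\diamond\mathcal E|_{\mathbf C\times O}$ and ${}^\diamond\mathcal E^\dagger|_{\mathbf C\times O}$ in this way. By (7) and its conjugate, $N_j(\lambda)\in\operatorname{End}E_P$ has at most simple poles at $0$ and $\infty$ as an endomorphism of $S(O,P)$. Up to a common constant factor, it is the map $N_j^\triangle$.

We can also identify the two fibres with $V^\lambda$, by evaluating $e^{-\sum\tau_jN_j(\lambda)}v$ and $e^{-\sum\bar\tau_jN_j(\lambda)}v$ at $O$. The gluing then becomes
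$$\exp\Bigl(-2i\sum_jy_j(P)N_j(\lambda)\Bigr).\tag{8}$$

**Lemma 4.1.** *For large $Y$ there is an isomorphism $\sigma_Y:E_{P_Y}\otimes\mathcal O\to S(O,P_Y)$. Regarded as a function with values in $\operatorname{End}E_{P_Y}$, it satisfies $|\sigma_Y-1|\to0$ uniformly on $|\lambda|=1$.*

**Proof.** Let $B_O$ and $B_O^\dagger$ be the values at $O$ of the factors of Proposition 3.1, for $E$ and its conjugate. The function $B_O^{-1}$ on the unit circle extends to the frame $\Psi_O$ of $S(O,P_Y)$ over $|\lambda|\le1$. Likewise $(B_O^\dagger)^{-1}$ extends to a frame over $1\le|\lambda|\le\infty$. Both tend to $1$ in $\mathcal A$.

By Lemma 3.1, write $B_O(B_O^\dagger)^{-1}=\Psi'B'$. Then $\sigma_Y=B_O^{-1}\Psi'=(B_O^\dagger)^{-1}B'^{-1}$ is a frame on both discs. ∎

### 4.2 Convergence to a model

Put $N(\lambda)=\sum_jN_j(\lambda)$.

**Lemma 4.2.** *Fix $\lambda_0\ne0$, and take the model with the Jordan type of $N(\lambda_0)$. There are a sequence $Y\to\infty$ and isomorphisms $\iota_Y:U\to E_{P_Y}$, bounded together with their inverses, such that*
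$$Y\iota_Y^{-1}N(\lambda)\iota_Y\longrightarrow\mathsf n(\lambda)$$
*locally uniformly on $\mathbf C^*$.*

**Proof.** Restrict to the curve $\tau_1=\dots=\tau_l=\tau$, $z_j=0$ $(j>l)$. Proposition 2.1 at $\lambda_0$ gives a periodic $\iota$, bounded with bounded inverse. Let $\iota_Y$ be its value at $iY$, and let $f\,d\tau$ be the Higgs field of $\operatorname{Hom}(E_0,E)$.

The function $\varphi(y)=\int_0^1|\iota|^2dx$ is bounded, and (3) gives
$$\varphi''(y)\ge c\int_0^1\bigl(|f\iota|^2+|f^*\iota|^2\bigr)dx.$$
A bounded convex function has $\liminf_{y\to\infty}y^2\varphi''(y)=0$, since otherwise $\varphi'(y)\le-c/y$ for large $y$. Choose $Y\to\infty$ with $Y^2\varphi''(Y)\to0$. Then
$$\nabla^\lambda_{\partial/\partial x}\,\iota=(\lambda^{-1}-\lambda_0^{-1})f\iota+(\lambda-\lambda_0)f^*\iota$$
has $L^1$-norm $o(1/Y)$ on the circle $y=Y$. Parallel transport along this circle is bounded, so the monodromy of $\nabla^\lambda$ moves $\iota_Y$ by $o(1/Y)$. In other words,
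$$\iota_Y^{-1}e^{N(\lambda)}\iota_Y=e^{\mathsf n(\lambda)/Y}+o(1/Y).$$
Take logarithms. ∎

### 4.3 Proof of Theorem 1.5

By Lemma 4.2 and lower semicontinuity of the rank,
$$\operatorname{rank}N(\lambda)^k\ge\operatorname{rank}\mathsf n(\lambda)^k=\operatorname{rank}N(\lambda_0)^k.$$
Since $\lambda$ and $\lambda_0$ are arbitrary, the Jordan type of $N(\lambda)$ is constant on $\mathbf C^*$.

Trivialize $S(O,P_Y)$ by $\sigma_Y\iota_Y$. Then $YN$ becomes an element $L_Y$ of the finite dimensional space $\operatorname{End}U\otimes H^0(\mathcal O(2))$. By Lemmas 4.1 and 4.2, $L_Y\to\mathsf n$ on the unit circle, hence in this space.

At $0$ and $\infty$, the rank of $L_Y^k$ is at most its generic rank, which is that of $\mathsf n^k$. For large $Y$ it is also at least that of $\mathsf n^k$. So $L_Y$ has the Jordan type of $\mathsf n$ everywhere on $\mathbf P^1$.

The elements with this property form a locally closed subvariety, over which the $\mathrm{Gr}^W_k$ are algebraic families of vector bundles on $\mathbf P^1$. A bundle is a sum of copies of $\mathcal O(k)$ exactly when its twist by $\mathcal O(-k-1)$ has no cohomology. This is an open condition, and it holds at $\mathsf n$ by §2.2. Hence $S(O,P_Y)$ is a mixed twistor structure for some $Y$.

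By Corollary 2.1, each $N_j^\triangle$ lowers $W$ by $2$ over $\mathbf C^*$, hence everywhere. In particular (8) acts trivially on $\mathrm{Gr}^W$. So $\mathrm{Gr}^WS(O,P)$ is independent of $P$, and the theorem holds for every $P$. ∎

### 4.4 Some consequences

In the next lemma, $(m)$ denotes the twist by $\mathcal O(m[\infty])$.

**Lemma 4.3.** *Let $(S,W)$ be a mixed twistor structure, and let $R_j:S\to S(2)$ satisfy $R_jW_k\subset W_{k-2}(2)$. There is a trivialization $S|_{\mathbf C}=\bigoplus_kV_k\otimes\mathcal O$ which splits $W$, in which each $R_j$ is constant and maps $V_k$ into $V_{k-2}$.*

**Proof.** In the sheaf of sections of $S$ with poles at $\infty$, put
$$\mathcal L_k=W_k(-k)+\sum_{m<k}W_m(-m-1),\qquad V_k=H^0(\mathbf P^1,\mathcal L_k).$$
The graded pieces of $\mathcal L_k$ are the trivial bundle $\mathrm{Gr}_k(-k)$ and the bundles $\mathrm{Gr}_m(-m-1)$ for $m<k$. The latter are sums of copies of $\mathcal O(-1)$ and have no cohomology. So $V_k\simeq H^0(\mathrm{Gr}_k(-k))$, and $V_k\otimes\mathcal O\to\mathrm{Gr}_k$ is an isomorphism over $\mathbf C$. Finally, $R_j\mathcal L_k\subset\mathcal L_{k-2}$. ∎

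**Proof of Theorem 1.2.1 and 1.2.3.** Let $Q\in D_I$. Apply Theorem 1.5 and Lemma 4.3 in coordinates centred at $Q$. The tuple $(R_j)_{j\in I}$ at $(\lambda,Q)$ is conjugate to the one at $(1,Q)$, which is $(-N_j/(2\pi i))_{j\in I}$ by (7). Since these maps are homogeneous of degree $-2$, conjugation removes the common scalar. This proves 1.

Now take $Q\in D_{\underline k}$ lying on no other $D_j$. We obtain an operator $H$ on $V$ with
$$(H-m)W(\underline k)_m\subset W(\underline k)_{m-1}\quad(m\in\mathbf Z),\qquad[H,N_j]=-2N_j\quad(j\le k).\tag{9}$$
Any solution of (9) is a grading of $N_1+\dots+N_k$.

Suppose that commuting $H_{k+1},\dots,H_l$ have been chosen. The compact torus $\{\exp(i\sum_{m>k}t_mH_m)\}$ acts by conjugation and multiplies $N_1,\dots,N_k$ by a common scalar. So it preserves $W(\underline k)$ and the affine conditions (9). Let $H_k$ be the average of $H$ over this torus. It satisfies (9) and commutes with $H_{k+1},\dots,H_l$. Descending induction proves 3. ∎

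From now on we use Lemma 4.3 to identify all the fibres ${}^\diamond\mathcal E_{(\lambda,O)}$, and hence all the $V^\lambda$, with $V=V^1$. By (7),
$$R_j|_{(\lambda,O)}=-N_j/(2\pi i),\qquad N_j(\lambda)=\lambda^{-1}N_j.\tag{10}$$

## 5 Norm estimate

### 5.1 Flat sections

**Proposition 5.1.** *On $Z(\kappa)$ we have $\|v\|_p\asymp|e(y)v|$ for $v\in V^\lambda=V$, locally uniformly in $\lambda\in\mathbf C^*$.*

**Proof.** Replacing $y_k$ by $\max_{j\ge k}y_j$ changes it by a bounded factor. So by (1) and (2) we may assume that $y_1\ge\dots\ge y_l\ge1$, that all $x_j=0$, and that $z_j=0$ for $j>l$.

We prove the estimate on the set $y_1=\dots=y_k$ by descending induction on $k$. For $k=l+1$ this set is one point. Assume the estimate for $k+1$. Fix $y_{k+1},\dots,y_l$ and put
$$t=y_{k+1},\qquad g=\prod_{m>k}(y_m/y_{m+1})^{H_m/2},\qquad N=\lambda^{-1}(N_1+\dots+N_k).$$
By Theorem 1.2.3 we have $g^{-1}N=tNg^{-1}$.

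Pull $E$ back to the half plane $\operatorname{Im}\tau\ge1$ by
$$\gamma(\tau):\quad\tau_1=\dots=\tau_k=t\tau,\qquad\tau_j=iy_j\quad(k<j\le l).$$
Identify $V$ with the flat sections of the pull back by $u\mapsto g^{-1}u$. Since $g^{-1}e^{-xN}=e^{-txN}g^{-1}$, the norm of $u$ considered in Proposition 2.1 is $\|g^{-1}u\|_{\gamma(\tau)}$.

At $\tau=i$ this is $\asymp|u|$, by the induction hypothesis. By (1) and (2), the assumption of Proposition 2.1 then holds with $A$ independent of $y_{k+1},\dots,y_l$. The pair $(N,H_k)$ is also independent of them. Therefore
$$\|g^{-1}u\|_{\gamma(\tau)}\asymp|(\operatorname{Im}\tau)^{H_k/2}u|$$
uniformly. Take $u=gv$ and $\tau=iy_k/y_{k+1}$. ∎

For bounded $x_j$, the operators $e^{\pm\sum x_jN_j}$ are $h$-bounded by Lemma 2.2. So Theorem 1.3.1 follows.

### 5.2 Holomorphic frames

**Proof of Theorem 1.3.2.** Let $(u_a)$ be a basis of $V$ with $H_ku_a=m_k(u_a)u_a$.

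*Existence.* Regard $(u_a)$ as a frame over $\mathbf C\times\{O\}$. For $k=l,\dots,1$ in turn, extend $u_a$ to a section of the bundle $\bigcap_{j\le k}W(\underline j)_{m_j(u_a)}$ over $\mathbf C\times D_{\underline k}$. Finally extend it to $\mathbf C\times X$. These extensions exist by Cartan's Theorem B. They form a frame near $\mathbf C\times\{O\}$, which is compatible by a count of ranks.

*The estimate for $\lambda\ne0$.* The sections $w_a=e^{-\sum\tau_jN_j(\lambda)}u_a$ form a compatible frame over $\mathbf C^*\times X$, by (7). The operators $e^{\pm i\sum y_jN_j(\lambda)}$ are $h$-bounded by Lemma 2.2. So Proposition 5.1 says that $(w_a')$ is adapted.

Let $v_a=\sum_bc_{ba}w_b$ be another compatible frame. The matrix expressing $(v_a')$ in terms of $(w_b')$ has entries
$$c_{ba}\prod_k(y_k/y_{k+1})^{\delta_k/2},\qquad\delta_k=m_k(w_b)-m_k(v_a).$$
If all $\delta_k\le0$, this is bounded on $Z(\kappa)\cap X_Y$. Otherwise let $k$ be the first index with $\delta_k>0$. The product is then bounded by a constant times a power of $y_k$. Moreover $c_{ba}$ vanishes on $D_{\underline k}$, so
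$$c_{ba}=O(|z_1|+\dots+|z_k|)=O(e^{-cy_k}).$$
The entry is again bounded. Exchanging the frames bounds the inverse matrix.

*The estimate near $\lambda=0$.* For fixed $p$, the frame $(v_a')$ is an isomorphism $\mathbf C^r\to E_p$ which depends holomorphically on $\lambda$. It and its inverse are bounded on a small circle $|\lambda|=\epsilon$, uniformly in $p$. By the maximum principle they are bounded inside the circle. ∎

The comparison of two frames also works for a fixed $\lambda$. So the estimate holds for compatible frames of a single ${}^\diamond\mathcal E^\lambda$ as well (near $O$, if $\lambda=0$).

## 6 Strong sequential compatibility

### 6.1 Definition

The following notion is from [M1, §2.2]. Let $\bar N_j$ be the map induced by $N_j$ on each piece of $\bar V=\bigoplus_m\bar V_m$, where $\bar V_m=\mathrm{Gr}^{W(N_1)}_m$.

**Definition 6.1.** A commuting tuple $(N_1,\dots,N_l)$ of nilpotent maps is *sequentially compatible* if it is empty, or if the following hold:

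- (a) The weight filtrations are constant on the positive cones.
- (b) The tuple $(\bar N_2,\dots,\bar N_l)$ is sequentially compatible.
- (c) For all $m_1,\dots,m_l$, the image of $\bigcap_kW(\underline k)_{m_k}$ in $\bar V_{m_1}$ is $\bar V_{m_1}\cap\bigcap_{k\ge2}W(\bar N_2+\dots+\bar N_k)_{m_k-m_1}$.

It is *strongly* sequentially compatible if moreover:

- (d) For $m_1\ge0$, the image of $\ker N_1^{m_1+1}\cap\bigcap_{k\ge2}W(\underline k)_{m_k}$ is the $N_1$-primitive part of the space in (c).

### 6.2 Taking a limit in one direction

**Lemma 6.1.** *Let $h_\nu$ be pluriharmonic metrics on a trivial flat bundle over a domain in $\mathbf C^n$. Assume that their Higgs fields are locally uniformly bounded, and that their Gram matrices and the inverses are bounded at one point. Then a subsequence converges in $C^\infty_{\rm loc}$ to a pluriharmonic metric.*

**Proof.** In terms of the Gram matrix $G$ we have $\theta=-\frac12G^{-1}\partial G$. Hence $G^{\pm1}$ and $dG$ are locally bounded. Pluriharmonicity gives
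$$2\,\partial_j\bar\partial_jG=\partial_jG\,G^{-1}\bar\partial_jG+\bar\partial_jG\,G^{-1}\partial_jG.$$
Sum over $j$. The interior $L^p$ and Schauder estimates for the Laplacian then bound all derivatives of $G$. ∎

**Proof of Theorem 1.2.4.** We use induction on $l$, for all bundles satisfying Condition 2.1. Property (a) is known. Identify $\bar V$ with $V$ by $H_1$. Since $N_j$ commutes with $N_1$, it preserves $W(N_1)$, and
$$\bar N_j=\lim_{t\to\infty}t^{H_1/2}N_jt^{-H_1/2}.$$

Take $\lambda=1$ and restrict $E$ to the slice $\tau_1=it$. Identify $V$ with its multivalued flat sections by $u\mapsto t^{-H_1/2}u$. We obtain pluriharmonic metrics $h_t$ on the trivial flat bundle $V$ over the universal cover of the slice. Their Higgs fields satisfy the bound of Condition 2.1 uniformly in $t$, and their monodromies tend to $e^{\bar N_j}$. For $t\ge y_2\ge\dots\ge y_l\ge1$ and $x_j=0$, Proposition 5.1 gives
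$$|u|_{h_t}\asymp\Bigl|\prod_{k\ge2}(y_k/y_{k+1})^{(H_k-H_1)/2}u\Bigr|.\tag{11}$$

By Lemma 6.1, a subsequence converges. The limit satisfies Condition 2.1 and (11), and has monodromy logarithms $\bar N_2,\dots,\bar N_l$. The induction hypothesis gives (b). Corollary 2.1 for the limit, together with (11), shows that $H_k-H_1$ splits $W(\bar N_2+\dots+\bar N_k)$.

Both spaces in (c) are therefore the sum of the joint eigenspaces on which $H_1=m_1$ and $H_k\le m_k$ for $k\ge2$. Since $[H_k,N_1]=-2N_1$ for every $k$, the space $\ker N_1^{m_1+1}$ is the sum of its intersections with the joint eigenspaces. This gives (d). ∎

## 7 Limiting CVHS

### 7.1 Taking a limit

Let $l=n$ and $H=H_n$. Identify $V$ with the multivalued $\nabla^1$-flat sections of $\psi_\nu^*E$ by $u\mapsto\psi_\nu^*(\nu^{-H/2}u)$. The monodromy logarithms become $\nu^{H/2}(\nu N_j)\nu^{-H/2}=N_j$.

The Higgs fields are uniformly bounded, because $\tau\mapsto\nu\tau$ is an isometry. By Proposition 5.1, the Gram matrices and their inverses are bounded at $\tau=(i,\dots,i)$. By Lemma 6.1, a subsequence converges to a harmonic bundle $E_\infty$ on $\{0<|z_j|<1\}$, with monodromy logarithms $N_j$.

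Let $(v_a)$ be as in Theorem 1.4. Near $O$, on any region where all $y_j\asymp t$, the frame $(t^{-k_a/2}v_a)$ is adapted. For a compatible frame this is Theorem 1.3. In general, the transition coefficients which raise the degree vanish at $O$, and so are $O(e^{-ct})$.

Hence the frames $v_a^{(\nu)}=\nu^{-k_a/2}\psi_\nu^*v_a$ and their duals are locally bounded. In the flat trivialization, the $v_a^{(\nu)}$ solve the elliptic equations $(\bar\partial+(\lambda-1)\theta_\nu^\dagger)v=0$, whose coefficients converge smoothly. So a subsequence converges smoothly to a frame $(v_a^\infty)$. This proves the convergence in Theorem 1.4.1.

### 7.2 Orthogonality

To see that $E_\infty$ is a CVHS, apply this with $\lambda=0$, passing to a further subsequence. Use a frame whose value at $O$ is an eigenbasis of $H$. By (10), the Higgs field of $E_\infty$ has the matrix $-\sum N_jd\tau_j$ in the frame $(v_a^\infty)$: the other terms decay exponentially in $\nu$.

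Let $\mathcal U_k$ be the holomorphic subbundle spanned by the $v_a^\infty$ with $k_a=k$. Then $\theta\,\mathcal U_k\subset\mathcal U_{k-2}\otimes\Omega^1$.

**Lemma 7.1.** *The $\mathcal U_k$ are mutually orthogonal.*

**Proof.** The Gram matrix of $(v_a^{(\nu)})$ has period $1/\nu$ in each $x_j$. So that of $(v_a^\infty)$ depends only on $y$. By density, it suffices to work on the curves $\tau_j=a_j\tau$ with $a\in\mathbf Z_{>0}^n$.

The sections $y^{\mathsf H/2}u$ of the model are holomorphic at $\lambda=0$, and in this frame its Higgs field is $\frac12\mathsf F\,d\tau$. By Theorem 1.2, there is an isomorphism $(U,\frac12\mathsf F,\mathsf H)\simeq(V,-\sum a_jN_j,H)$. Matching the frames gives a periodic holomorphic map $\iota:E_0\to E$ on the curve, for large $y$. It is bounded, and $f\iota=O(e^{-cy})$, where $f\,d\tau$ is the Higgs field of $\operatorname{Hom}(E_0,E)$. Since $[\nabla_\tau,\nabla_{\bar\tau}]=-[f,f^*]$,
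$$\partial_\tau\partial_{\bar\tau}|\iota|^2=|\nabla_\tau\iota|^2+|f^*\iota|^2-|f\iota|^2.\tag{12}$$
Thus $\int_0^1|\iota|^2dx+Ce^{-cy}$ is convex and bounded, so it has a limit as $y\to\infty$.

The maps $\iota(\nu\tau)$ converge to the map $\iota_\infty:E_0\to E_\infty$ defined by the frame $(v_a^\infty)$. We have $f\iota_\infty=0$, and $\int_0^1|\iota_\infty|^2dx$ is constant. By (12), $\iota_\infty$ is $\nabla$-parallel. The curvature of $E_0$ is a nonzero multiple of $\mathsf H$. So along the curve the $\mathcal U_k$ are distinct eigenspaces of the curvature of $E_\infty$, which is skew-hermitian. ∎

Put $E_\infty^{p,-p}=\mathcal U_{2p}\oplus\mathcal U_{2p+1}$. This decomposition is holomorphic and orthogonal, and $\theta$ lowers $p$ by one. So it is a CVHS, polarized by the form equal to $(-1)^ph$ on $E_\infty^{p,-p}$. This proves Theorem 1.4.1.

### 7.3 Purity theorem

The purity theorem of [CKS2] and [KK] states that $H^k(\Pi)=W_kH^k(\Pi)$ for the monodromy logarithms of a polarized real variation of Hodge structure with unipotent monodromies on a product of punctured discs. Here $W$ is normalized as in §1.2.

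The direct sum of $E_\infty$ and its complex conjugate is such a variation. Our filtered complex $\Pi$ is a direct summand of the one attached to it. This proves Theorem 1.4.2, without a real structure on $E$. By Theorem 1.2.1, the same holds for the residues at every $(\lambda,O)$. ∎
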